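\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\ip}[2]{\langle{#1},{#2}\rangle}
\newcommand{\Erg}{E^0_{\mathrm{rg}}}
\newcommand{\Efin}{E^0_{\mathrm{fin}}}
\newcommand{\Esce}{E^0_{\mathrm{sce}}}

\begin{document}
\title[Katsura's characterization of topological graph algebras]
{A short proof of Katsura's characterization of the $C^*$-algebras
of topological graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
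Katsura proved that the $C^*$-algebra generated by an injective Toeplitz
pair with a gauge action surjects onto the $C^*$-algebra of the underlying
topological graph, and is itself the $C^*$-algebra of a topological graph.
We give a short proof, based on one extension of a positive functional and
one norm estimate. It uses neither the gauge-invariant uniqueness theorem,
which becomes a corollary, nor the induction over cores by which that
theorem is usually proved.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

The $C^*$-algebra $\cO(E)$ of a topological graph $E$ was defined by
Katsura \cite{K1} by imposing a relation at the regular vertices. In
\cite{K2} he characterized it without reference to that relation:
{\em if $T$ is an injective Toeplitz $E$-pair with a gauge action, then
there is a surjection $C^*(T)\to\cO(E)$ preserving the generators}
\cite[Proposition 3.23]{K2}. He deduced this from a finer statement:
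{\em $C^*(T)$ is isomorphic to $\cO(E_{Y_T})$}, where the graph $E_{Y_T}$
is made by doubling the set $Y_T$ of vertices at which $T$ violates the
relation \cite[Proposition 3.18, Corollary 3.19]{K2}. We give a new proof
of both statements for arbitrary topological graphs
(Corollary \ref{minimum} and Proposition \ref{structure}).

The proof in \cite{K2} builds a Cuntz-Krieger $E_{Y_T}$-pair inside
$C^*(T)$ through about a dozen lemmas and propositions, and then applies the
gauge-invariant uniqueness theorem of \cite{K1}. The characterization has
been extended to $C^*$-correspondences \cite[Proposition 7.14]{K3} and to
product systems \cite{CLSV}, and \cite{SW} gives a direct treatment of
discrete graphs in which every cycle has an entrance. The shortest earlier
proof that we know, and the work closest to ours, is due to Kakariadis
\cite{Kak}; see also Frei \cite{F}. He proves a uniqueness theorem for
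relative Cuntz-Pimsner algebras, from which the first statement follows at
once. His argument represents the compact operators on all tensor powers
of the correspondence, shows that their finite sums, the cores, are closed,
and writes the fixed point algebra as the inductive limit of the cores.
It then uses an approximate unit to show that there is no first core which
the kernel meets non-trivially.

We avoid this analysis by looking at vectors. Represent $\cO(E)$ on a
Hilbert space $H$, and let $I$ be the kernel of the map from the Toeplitz
algebra onto $C^*(T)$. We have to show that $I$ acts as zero on $H$. The
Hahn-Banach theorem shows that $I$ kills every vacuum vector. So the closed
span of $IH$ contains no non-zero vacuum vector, and is therefore spanned
by the ranges of the paths of any given length. On such a space the norm
inequality that we need can be checked for one element at a time. No tower
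of cores, induction over it, inductive limit, Fock module or relative
Cuntz-Pimsner algebra appears. The two hypotheses are also separated: the
first step uses the Cuntz-Krieger relation and no gauge action, and the
second uses the gauge action and no relation.

Several ingredients are borrowed. Lemma \ref{relation} is Katsura's, and
averaging over the circle is standard (see \cite{HR}); these two steps are
shared with \cite{Kak}. Separating vacuum vectors from the rest is the idea
of the Wold decomposition of Muhly and Solel \cite{MS}, and vacuum vectors
also govern the uniqueness theorem of Fowler and Raeburn \cite{FR}. That a
vacuum state is determined by its restriction to the coefficient algebra
is familiar from the study of ground states \cite{LN}. Letting elements of
degree zero act on high tensor powers goes back at least to Pimsner
\cite{P}. The graph $E_Y$ is taken from \cite{K2}; for discrete graphs see
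\cite{MT}. Our contribution is the way these ideas are combined in Section
\ref{SecCompare}, and the resulting shortcut in Section \ref{SecGraph}.

Section \ref{SecPre} fixes notation and states the facts that we quote.
In Section \ref{SecCompare}, we decide when one Toeplitz pair maps onto
another, which gives the characterization of $\cO(E)$. In Section
\ref{SecGraph}, we identify $C^*(T)$ with $\cO(E_{Y_T})$ by a computation
inside the latter algebra, with nothing to construct inside $C^*(T)$.

\section{Preliminaries}\label{SecPre}

Locally compact spaces are Hausdorff. Inner products are linear in the
second variable, and $[\,\cdot\,]$ stands for closed linear span. We use
two textbook facts. The sum of a $C^*$-subalgebra and a closed ideal is a
$C^*$-subalgebra \cite[Theorem 3.1.7]{Mu}, and a positive functional on a
$C^*$-subalgebra has a positive extension to the whole algebra
\cite[Theorem 3.3.8]{Mu}.

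Throughout, $E=(E^0,E^1,d,r)$ is a {\em topological graph}. This means that
$E^0$ and $E^1$ are locally compact spaces, $d\colon E^1\to E^0$ is a local
homeomorphism, and $r\colon E^1\to E^0$ is continuous. Let $C_d(E^1)$ be
the space of those $\xi\in C(E^1)$ for which
$v\mapsto\sum_{d(e)=v}|\xi(e)|^2$ belongs to $C_0(E^0)$. The formulas
\begin{gather*}
\ip{\xi}{\eta}(v)=\sum_{d(e)=v}\overline{\xi(e)}\eta(e),\\
\xi f=\xi\cdot(f\circ d),\qquad \pi_r(f)\xi=(f\circ r)\cdot\xi
\end{gather*}
make it a Hilbert $C_0(E^0)$-module with a left action $\pi_r$, and
$C_c(E^1)$ is dense in it \cite[Section 1]{K1}. We write $\cK_E$ for the
closed span of the operators
$\theta_{\xi,\eta}\colon\zeta\mapsto\xi\ip{\eta}{\zeta}$.

Let $\Efin$ be the set of vertices having a neighborhood $V$ with
$r^{-1}(V)$ compact, and put
$$\Esce=E^0\setminus\overline{r(E^1)},\qquad
\Erg=\Efin\setminus\overline{\Esce}.$$
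These three sets are open. Vertices in $\Erg$ are {\em regular}, and the
others are {\em singular}. By \cite[Proposition 1.24]{K1},
\begin{equation}\label{ideals}
\ker\pi_r=C_0(\Esce),\qquad \pi_r^{-1}(\cK_E)=C_0(\Efin).
\end{equation}

\begin{definition}
A {\em Toeplitz $E$-pair} $T=(T^0,T^1)$ consists of a $*$-homomorphism
$T^0$ on $C_0(E^0)$ and a linear map $T^1$ on $C_d(E^1)$, with values in
the same $C^*$-algebra, such that
$$T^1(\xi)^*T^1(\eta)=T^0(\ip{\xi}{\eta}),\qquad
T^0(f)T^1(\xi)=T^1(\pi_r(f)\xi).$$
Their images generate a $C^*$-algebra $C^*(T)$. The pair is
{\em injective} if $T^0$ is. A {\em morphism} $T\to S$ of pairs is a
$*$-homomorphism $\rho\colon C^*(T)\to C^*(S)$ with $\rho\circ T^i=S^i$
for $i=0,1$. The pair $T$ {\em admits a gauge action} if there is a
morphism $T\to(T^0,zT^1)$ for each $z\in\T$.
\end{definition}

A morphism is surjective, and is unique if it exists. Hence morphisms in
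opposite directions are mutually inverse, and a gauge action consists of
automorphisms.

The first relation implies that $T^1(\xi)T^0(f)=T^1(\xi f)$, that $T^1$ is
contractive, and that $T^1$ is isometric when $T$ is injective. There is a
$*$-homomorphism $\varPhi_T\colon\cK_E\to C^*(T)$ with
$\varPhi_T(\theta_{\xi,\eta})=T^1(\xi)T^1(\eta)^*$ \cite[Lemma 2.2]{KPW}.
Checking on $k=\theta_{\xi,\eta}$ gives
\begin{equation}\label{Phi}
\varPhi_T(k)T^1(\zeta)=T^1(k\zeta),\qquad
T^0(f)\varPhi_T(k)=\varPhi_T(\pi_r(f)k).
\end{equation}
By the second formula, the right side below is a closed ideal.

\begin{definition}
The closed subset $Y_T$ of $\Erg$ is given by
$$C_0(\Erg\setminus Y_T)
=\{f\in C_0(\Erg)\mid T^0(f)=\varPhi_T(\pi_r(f))\}.$$
We call $T$ a {\em Cuntz-Krieger $E$-pair} if $Y_T=\emptyset$. We write
$u$ for the universal Toeplitz $E$-pair and $t$ for the universal
Cuntz-Krieger $E$-pair, and put $\cT(E)=C^*(u)$ and $\cO(E)=C^*(t)$.
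\end{definition}

By universality, both $u$ and $t$ admit gauge actions. The next lemma is
\cite[Proposition 2.11]{K1}; we include its usual proof.

\begin{lemma}\label{relation}
Let $T$ be injective, and suppose that $T^0(f)=\varPhi_T(k)$ with
$f\in C_0(E^0)$ and $k\in\cK_E$. Then $k=\pi_r(f)$ and
$f\in C_0(\Erg\setminus Y_T)$.
\end{lemma}

\begin{proof}
We use \eqref{ideals} and \eqref{Phi}. Multiplying on the right by
$T^1(\xi)$ gives $\pi_r(f)\xi=k\xi$. So $k=\pi_r(f)$ and
$f\in C_0(\Efin)$. Multiplying on the left by $T^0(g)$ with
$g\in C_0(\Esce)$ gives $gf=0$, so $f$ vanishes on $\overline{\Esce}$.
Thus $f\in C_0(\Erg)$, and the definition of $Y_T$ applies.
\end{proof}

\section{Comparison of Toeplitz pairs}\label{SecCompare}

In this section, we prove the characterization of $\cO(E)$. Inside
$\cT(E)$, put
$$A=u^0(C_0(E^0)),\qquad X=u^1(C_d(E^1)),\qquad K=\varPhi_u(\cK_E).$$
Since $AK\subset K$, the algebra $K$ is an ideal of the $C^*$-algebra
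generated by $A$ and $K$. So $A+K$ is a $C^*$-algebra.

Put $X_0=A$, and for $n\geq1$ let $X_n$ be the closed span of the products
of $n$ elements of $X$. From $AX\subset X$, $XA\subset X$ and
$X^*X\subset A$ we get
\begin{equation}\label{words}
X_mX_n\subset X_{m+n},\qquad\text{and}\qquad
X_m^*X_n\subset X_{n-m}\ \text{ if }m\leq n.
\end{equation}
Hence the linear span of the sets $X_mX_n^*$ is a $*$-algebra, whose
elements we call {\em polynomials}. It is dense in $\cT(E)$, because
$X\subset[XA]$ as for any Hilbert module. In particular, the three sets
$A$, $X\cT(E)$ and $\cT(E)X^*$ span a dense subspace.

Fix a Toeplitz $E$-pair $T$. Let $p\colon\cT(E)\to C^*(T)$ be the morphism
$u\to T$, and put $I=\ker p$. In the next three statements, $q$ is a
representation of $\cT(E)$ on a Hilbert space $H$, possibly degenerate.
We call $w\in H$ a {\em vacuum vector} if $q(X)^*w=0$.

\begin{lemma}\label{vacuum}
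If $q$ vanishes on $I\cap(A+K)$, then $q(I)w=0$ for every vacuum
vector $w$.
\end{lemma}

\begin{proof}
Put $\varphi(x)=\ip{w}{q(x)w}$. By hypothesis, the restriction of
$\varphi$ to $A+K$ descends to a positive functional on $p(A+K)$. Extend
it to a positive functional $\psi$ on $C^*(T)$. Then $\varphi$ and
$\psi\circ p$ agree on $A$, and both vanish at $\xi\xi^*\in K$ for every
$\xi\in X$. By the Cauchy-Schwarz inequality, both vanish on $X\cT(E)$ and
on $\cT(E)X^*$. Hence $\varphi=\psi\circ p$, and
$\|q(x)w\|^2=\psi(p(x^*x))=0$ for $x\in I$.
\end{proof}

\begin{lemma}\label{full}
Suppose that $T$ admits a gauge action. If $q$ vanishes on $I\cap A$ and
$[q(X)H]=H$, then $q(I)=0$.
\end{lemma}

\begin{proof}
Let $n\geq1$, and let $y$ lie in the linear span of the sets $X_mX_m^*$
with $m\leq n$. By \eqref{words}, left multiplication by $y$ and by $y^*$
preserves $X_n$. So $xX_n\subset X_n$ for all $x$ in the $C^*$-algebra
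$C^*(y)$ generated by $y$. If $x\in I\cap C^*(y)$ and $\zeta\in X_n$, then
$(x\zeta)^*(x\zeta)\in I\cap A$, and therefore $q(x)q(\zeta)=0$. As
$[q(X_n)H]=H$, we get $q(x)=0$. Thus $q$ factors through $p$ on $C^*(y)$,
and $\|q(y)\|\leq\|p(y)\|$.

The gauge action $\beta$ of $\cT(E)$ acts on $X_mX_n^*$ by $z^{m-n}$. So
for a polynomial $x$ we may take $y=\int_\T\beta_z(x)\,dz$, where $dz$ is
normalized Haar measure. Since $T$ admits a gauge action, we have
$\|p(\beta_z(x))\|=\|p(x)\|$, and hence
$$\Big\|\int_\T q(\beta_z(x))\,dz\Big\|
=\|q(y)\|\leq\|p(y)\|\leq\|p(x)\|.$$
By continuity, the inequality between the outer terms holds for all
$x\in\cT(E)$. For a positive $x\in I$, the integrand is continuous and
positive and its integral is zero. Evaluating at $z=1$ gives $q(x)=0$.
Since $I$ is spanned by its positive elements, $q(I)=0$.
\end{proof}

\begin{proposition}\label{generate}
Suppose that $T$ admits a gauge action. If $q$ vanishes on $I\cap(A+K)$,
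then $q(I)=0$.
\end{proposition}

\begin{proof}
The subspace $M=[q(I)H]$ reduces $q$. Let $w\in M$ be orthogonal to
$q(X)M$. Then $q(X)^*w\subset M\cap M^\perp$, so $w$ is a vacuum vector.
Lemma \ref{vacuum} gives $q(I)w=0$, that is, $w\perp M$. So $w=0$, which
shows that $[q(X)M]=M$. Lemma \ref{full}, applied to the subrepresentation
on $M$, now gives $q(I)M=0$. Hence $q(x)^*q(x)=0$ for all $x\in I$.
\end{proof}

\begin{proposition}\label{compare}
Let $T$ and $S$ be Toeplitz $E$-pairs, where $T$ is injective and admits a
gauge action. There is a morphism $T\to S$ if and only if
$Y_S\subset Y_T$.
\end{proposition}

\begin{proof}
A morphism carries the equation $T^0(f)=\varPhi_T(\pi_r(f))$ to the same
equation for $S$, so the condition is necessary. Conversely, assume
$Y_S\subset Y_T$. Represent $C^*(S)$ faithfully on a Hilbert space, and
let $q$ be the morphism $u\to S$. If $u^0(f)-\varPhi_u(k)\in I$, then
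Lemma \ref{relation} gives $k=\pi_r(f)$ and
$f\in C_0(\Erg\setminus Y_T)\subset C_0(\Erg\setminus Y_S)$, so that
$S^0(f)=\varPhi_S(k)$. Thus $q$ vanishes on $I\cap(A+K)$. By Proposition
\ref{generate}, $q$ factors through $p$.
\end{proof}

\begin{corollary}[{\cite[Proposition 3.23]{K2}}]\label{minimum}
For every injective Toeplitz $E$-pair $T$ admitting a gauge action, there
is a surjective $*$-homomorphism $\varPsi\colon C^*(T)\to\cO(E)$ with
$\varPsi\circ T^i=t^i$ for $i=0,1$.
\end{corollary}

\begin{proof}
Take $S=t$ in Proposition \ref{compare}, and note that $Y_t=\emptyset$.
\end{proof}

If $T$ is moreover a Cuntz-Krieger pair, then $\varPsi$ inverts the
natural surjection $\cO(E)\to C^*(T)$. This is the gauge-invariant
uniqueness theorem \cite[Theorem 4.5]{K1}.

\begin{remark}
Commutativity of $A$ plays no role in the proof of Proposition
\ref{generate}. For an arbitrary $C^*$-correspondence, the proof of Lemma
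\ref{relation} shows that $f$ acts as the compact operator $k$ and
annihilates the kernel of the left action. So $f$ lies in Katsura's ideal,
and the same argument proves \cite[Proposition 7.14]{K3}.
\end{remark}

\section{The topological graph of a Toeplitz pair}\label{SecGraph}

In this section, we show that $C^*(T)$ is the $C^*$-algebra of a
topological graph. By Proposition \ref{compare}, an injective pair $T$
with a gauge action is determined up to isomorphism by $Y_T$. So it is
enough to exhibit one such pair for each closed subset $Y$ of $\Erg$.

We first reprove \cite[Proposition 3.7]{K1}, using the standard
representation on boundary paths.

\begin{lemma}\label{injective}
For every topological graph $E$, we have $\Erg\subset r(E^1)$, and the
pair $t$ is injective.
\end{lemma}

\begin{proof}
Let $v$ be regular, and let $V$ be a neighborhood of $v$ with $r^{-1}(V)$
compact. The set $V\cap r(E^1)=r(r^{-1}(V))$ is compact and has $v$ in its
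closure. Hence $v\in r(E^1)$.

A path is a non-empty sequence of edges $(e_1,e_2,\ldots)$ with
$d(e_j)=r(e_{j+1})$. Let $\Omega$ consist of the singular vertices, the
finite paths $(e_1,\ldots,e_n)$ with $d(e_n)$ singular, and the infinite
paths. Define $r\colon\Omega\to E^0$ by $r(v)=v$ and
$r(e_1,\ldots)=r(e_1)$. This map is onto, since from any vertex we can
follow edges backwards either forever or until we reach a singular vertex.
On $\ell^2(\Omega)$, put
$$S^0(f)\delta_\alpha=f(r(\alpha))\delta_\alpha,\qquad
S^1(\xi)\delta_\alpha=\sum_{d(e)=r(\alpha)}\xi(e)\delta_{e\alpha}.$$
The inner product of $S^1(\xi)\delta_\alpha$ and
$S^1(\eta)\delta_{\alpha'}$ is $\ip{\xi}{\eta}(r(\alpha))$ if
$\alpha=\alpha'$, and is zero otherwise. Also $r(e\alpha)=r(e)$. So $S$ is
a Toeplitz $E$-pair, and it is injective because $r(\Omega)=E^0$.

For $f\in C_0(\Erg)$, put $D=S^0(f)-\varPhi_S(\pi_r(f))$. By \eqref{Phi},
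$DS^1(\xi)=0$ for all $\xi$. Taking $\xi\in C_c(E^1)$ with $\xi(e)=1$ and
with $d$ injective on its support, we get $D\delta_{e\alpha}=0$. For a
singular vertex $v$ we have $f(v)=0$ and $S^1(\xi)^*\delta_v=0$ for all
$\xi$, so $D\delta_v=0$. Thus $S$ is a Cuntz-Krieger pair. Since $S^0$
factors through $t^0$, the pair $t$ is injective.
\end{proof}

Fix a closed subset $Y$ of $\Erg$, and let $\overline Y$ be its closure in
$E^0$. The set $\partial Y=\overline Y\setminus Y=\overline Y\setminus\Erg$
is closed. Following \cite[Section 3]{K2}, glue along closed subsets to
form the locally compact spaces
$$E_Y^0=E^0\amalg_{\partial Y}\overline Y,\qquad
E_Y^1=E^1\amalg_{d^{-1}(\partial Y)}d^{-1}(\overline Y).$$
In each of them the two pieces are closed. The points outside $E^0$ and
$E^1$ are the second copies $\omega(v)$ of $v\in Y$ and $\omega(e)$ of
$e\in d^{-1}(Y)$. Extend $d$ and $r$ to $d_Y$ and $r_Y$ by
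$$d_Y(\omega(e))=\omega(d(e)),\qquad r_Y(\omega(e))=r(e).$$

Let $m^i\colon E_Y^i\to E^i$ be the map that forgets $\omega$. It is a
closed embedding on each piece, and hence a proper continuous surjection.
The map $r_Y=r\circ m^1$ is continuous. Let $U\subset E^1$ be an open set
on which $d$ is injective. Then
\begin{equation}\label{chart}
d_Y\colon (m^1)^{-1}(U)\longrightarrow(m^0)^{-1}(d(U))
\end{equation}
is a bijection between open sets. It is a homeomorphism, because it is one
on each of the two closed pieces. So $E_Y=(E_Y^0,E_Y^1,d_Y,r_Y)$ is a
topological graph.

\begin{lemma}\label{EY}
The set $\Erg$ is open in $E_Y^0$ and consists of regular vertices of
$E_Y$. The elements $(\xi\circ m^1)h$ with $\xi\in C_c(E^1)$ and
$h\in C_0(E_Y^0)$ span a dense subspace of $C_{d_Y}(E_Y^1)$.
\end{lemma}

\begin{proof}
The complement of $\Erg$ in $E_Y^0$ is the union of $E^0\setminus\Erg$ and
the second piece, so it is closed. As $\Erg$ is open and contained in
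$r(E^1)=r_Y(E_Y^1)$, it misses the closure of $(E_Y^0)_{\mathrm{sce}}$.
Each $v\in\Erg$ has a compact neighborhood $V\subset\Erg$ with $r^{-1}(V)$
compact, and then $r_Y^{-1}(V)=(m^1)^{-1}(r^{-1}(V))$ is compact. So $v$
is regular in $E_Y$.

For the second claim, a partition of unity reduces us to
$\zeta\in C_c((m^1)^{-1}(U))$ with $U$ as in \eqref{chart}. Transport
$\zeta$ by \eqref{chart} to a function $h\in C_c(E_Y^0)$, and choose
$\xi\in C_c(U)$ equal to $1$ on $m^1(\operatorname{supp}\zeta)$. Then
$\zeta=(\xi\circ m^1)h$.
\end{proof}

Let $s$ be the universal Cuntz-Krieger $E_Y$-pair. Since $m^1$ maps
$d_Y^{-1}(v)$ bijectively onto $d^{-1}(m^0(v))$ for every $v\in E_Y^0$, we
have $\ip{\xi\circ m^1}{\eta\circ m^1}=\ip{\xi}{\eta}\circ m^0$. So we can
define
$$T_Y^0(f)=s^0(f\circ m^0),\qquad T_Y^1(\xi)=s^1(\xi\circ m^1),$$
and these maps satisfy the first Toeplitz relation. From $r_Y=r\circ m^1$
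we get
\begin{equation}\label{left}
s^0(h)T_Y^1(\xi)=T_Y^1\big(\pi_r(h|_{E^0})\xi\big)
\qquad(h\in C_0(E_Y^0)),
\end{equation}
which contains the second. Thus $T_Y$ is a Toeplitz $E$-pair in
$\cO(E_Y)$.

\begin{proposition}\label{model}
The pair $T_Y$ is injective, admits a gauge action, and satisfies
$Y_{T_Y}=Y$ and $C^*(T_Y)=\cO(E_Y)$.
\end{proposition}

\begin{proof}
By Lemma \ref{injective} for $E_Y$, the map $s^0$ is injective, and hence
so is $T_Y^0$.

For $g\in C_0(\Erg)$, let $g'\in C_0(E_Y^0)$ be its extension by zero, and
put $D=s^0(g')-\varPhi_{T_Y}(\pi_r(g))$. Both terms lie in
$\varPhi_s(\cK_{E_Y})$, the first one because $\Erg$ consists of regular
vertices of $E_Y$. By \eqref{Phi} and \eqref{left}, $DT_Y^1(\xi)=0$ for
all $\xi$. The density statement in Lemma \ref{EY} gives $Ds^1(\zeta)=0$
for all $\zeta$. Hence $D\varPhi_s(\cK_{E_Y})=0$, and in particular
$DD^*=0$. Therefore
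\begin{equation}\label{defect}
T_Y^0(g)-\varPhi_{T_Y}(\pi_r(g))=s^0(g\circ m^0-g').
\end{equation}
The function $g\circ m^0-g'$ is zero on $E^0$ and equals $g(v)$ at
$\omega(v)$. So \eqref{defect} vanishes exactly when $g|_Y=0$, which means
that $Y_{T_Y}=Y$.

Restriction from $C_0(\Erg)$ to $C_0(Y)$ is onto, so \eqref{defect} also
shows that $C^*(T_Y)$ contains $s^0(C_0(\omega(Y)))$. Every
$h\in C_0(E_Y^0)$ differs from $(h|_{E^0})\circ m^0$ by an element of
$C_0(\omega(Y))$. Hence $C^*(T_Y)$ contains the image of $s^0$, and then
by Lemma \ref{EY} the image of $s^1$. Thus $C^*(T_Y)=\cO(E_Y)$, and the
gauge action of $s$ is one for $T_Y$.
\end{proof}

The next statement comprises Propositions 3.18 and 3.21 and Corollary 3.19
of \cite{K2}.

\begin{proposition}\label{structure}
Let $Y$ be a closed subset of $\Erg$, and let $T$ be a Toeplitz $E$-pair
with $Y_T\subset Y$. There is a unique $*$-homomorphism
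$\rho_T\colon\cO(E_Y)\to C^*(T)$ with $\rho_T\circ T_Y^i=T^i$ for $i=0,1$,
and it is surjective. It is an isomorphism exactly when $T$ is injective,
$T$ admits a gauge action and $Y_T=Y$. In particular,
$$C^*(T)\cong\cO(E_{Y_T})$$
for every injective Toeplitz $E$-pair $T$ admitting a gauge action.
\end{proposition}

\begin{proof}
Propositions \ref{model} and \ref{compare} give a morphism
$\rho_T\colon T_Y\to T$ defined on all of $\cO(E_Y)$. If it is an
isomorphism, then $T$ inherits the three properties from $T_Y$. If $T$ has
the three properties, then Proposition \ref{compare} gives a morphism
$T\to T_Y$, which is the inverse of $\rho_T$.
\end{proof}

Finally, injectivity can be dropped by restricting the graph, as in
\cite[Proposition 3.27]{K2}.

\begin{corollary}
Let $T$ be a Toeplitz $E$-pair admitting a gauge action. Write
$\ker T^0=C_0(E^0\setminus Z^0)$ with $Z^0$ closed, and put
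$Z^1=d^{-1}(Z^0)$. Then $Z=(Z^0,Z^1,d,r)$ is a topological graph, $T$
descends to an injective Toeplitz $Z$-pair $\dot T$, and
$C^*(T)\cong\cO(Z_{Y_{\dot T}})$.
\end{corollary}

\begin{proof}
For $\xi\in C_d(E^1)$, we have
$$\|T^1(\xi)\|^2=\|T^0(\ip{\xi}{\xi})\|
=\big\|\ip{\xi}{\xi}|_{Z^0}\big\|.$$
If $f\in\ker T^0$, then $T^1(\pi_r(f)\xi)=0$ for all $\xi$, so $f\circ r$
vanishes on $Z^1$. Hence $r(Z^1)\subset Z^0$, and $Z$ is a topological
graph. The same formula shows that $\xi|_{Z^1}\mapsto T^1(\xi)$ is a
well-defined isometry. Its domain contains $C_c(Z^1)$ by Tietze's theorem,
so it extends to a map $\dot T^1$ on $C_d(Z^1)$. Together with
$\dot T^0(f|_{Z^0})=T^0(f)$, this gives an injective Toeplitz $Z$-pair,
since the two relations pass to limits. It has the same $C^*$-algebra and
the same gauge action as $T$, so Proposition \ref{structure} applies.
\end{proof}

\end{document}
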